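\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\add}{a_\mathrm{dd}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ph}[1]{\textbf{#1}}

\begin{document}

\title{Exact mean-field phase diagram of dipolar bosons in widely spaced triple wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the ground-state phase diagram of the three-dimensional dipolar Gross-Pitaevskii equation in three aligned Gaussian wells. The result is rigorous for large spacing and weak coupling, with no restriction on the ratios of contact interaction, dipolar interaction and tunneling. All four phases of the extended Bose-Hubbard model, including the symmetry-broken one, are stable against collapse in open parameter regions. We give every phase boundary in closed form. The deformation of the on-site wave functions terminates two of the phases and produces a re-entrant transition.
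\end{abstract}

\maketitle

\section{Introduction}

Dipolar particles in an array of traps interact across the barriers even when they hardly tunnel through them. This leads to ordered phases that do not occur for contact interactions~\cite{Goral2002}. The same interaction is partly attractive and can make a condensate collapse~\cite{Koch2008}. It is therefore not evident that a phase of a lattice model exists in the three-dimensional gas.

Three aligned wells are a natural test case. Lahaye, Pfau and Santos~\cite{Lahaye2010} solved the extended Bose-Hubbard model of this system without tunneling and found four phases, \ph{A} to \ph{D}. Later work treated the three-mode mean-field equations~\cite{Zhang2012}, other geometries and correlated hopping~\cite{DellAnna2013,Gallemi2013,Xiong2013}, and an integrable line in parameter space~\cite{Wilsmann2018,Castro2021}. These models fix the on-site wave function and cannot describe a collapse.

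Peter, Paw{\l}owski, Pfau and Rz\k{a}\.zewski~\cite{Peter2012} solved the Gross-Pitaevskii equation numerically instead. They found only symmetric ground states, and a threshold in the dipolar strength above which the outer wells hold more than two thirds of the atoms. They concluded that phases \ph{B}, \ph{C} and \ph{D} are unstable for large particle numbers. Fortanier \etal~\cite{Fortanier2013} returned to the same trap with grid and variational calculations and added excited and metastable states, some of them asymmetric. Rigorous few-mode reductions are known for nonlinear Schr\"odinger equations with several wells~\cite{Kapitula2006,Kirr2008,Sacchetti2012}. To our knowledge, the phases of the dipolar triple well have not been derived from the full equation.

We give such a derivation for widely spaced wells. Phases \ph{B}, \ph{C} and \ph{D} turn out to be stable, so the conclusion of~\cite{Peter2012} does not extend to triple wells in general. We also obtain the threshold analytically and find the exact limits of \ph{B} and \ph{D}. The latter are set by an effective three-body attraction. Terms of this kind are known~\cite{Johnson2009,Pricoupenko2021}. Here we show that this term is the only correction to the Bose-Hubbard energy that matters, and we solve the resulting problem.

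\Sref{sec:model} introduces the model, proves stability and reduces the energy to three sites with a uniform error bound. In \sref{sec:results} we determine the ground states and discuss the repulsive and the attractive geometry.

\section{System and model\label{sec:model}}

We use the trap of~\cite{Peter2012}. Lengths are given in units of the width $w_z$ of one well and energies in units of $\hbar^2/mw_z^2$. The potential is
\begin{equation}
V=v_1+v_2+v_3,\qquad v(\vr)=-V_0\exp\left(-\frac{2x^2}{w_x^2}-\frac{2y^2}{w_y^2}-2z^2\right).
\end{equation}
An index $j$ on a single-well function means translation to $\vr_j=(0,0,(j-2)L)$. We assume that $h=-\frac12\nabla^2+v$ has a bound state. Its normalized ground state $\phi$ is positive and even and has energy $e_0=-\kappa^2/2$. The dipoles form an angle $\theta$ with the $z$ axis, where $3\cos^2\theta\neq1$.

With $H=-\frac12\nabla^2+V$, the energy per particle of a normalized state is
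\begin{equation}
E[\Psi]=\langle\Psi,H\Psi\rangle+I[\Psi],\qquad I[\Psi]=\frac12\int|\Psi|^2\,\Phi[|\Psi|^2].
\end{equation}
The mean field of a density $\rho$ is
\begin{equation}
\Phi[\rho](\vr)=4\pi aN\rho(\vr)+3\add N\int\mathrm{d}^3r'\,\frac{1-3\cos^2\vartheta}{|\vr-\vr'|^3}\,\rho(\vr'),
\end{equation}
where $a$ is the scattering length, $\add\ge0$ the dipolar length and $\vartheta$ the angle between $\vr-\vr'$ and the dipoles. In momentum space $\Phi$ multiplies by
\begin{equation}\label{eq:symbol}
4\pi N\left[a+\add(3\cos^2\vartheta_k-1)\right].
\end{equation}
This is at most $8\pi g$ in modulus, where $g=(|a|+\add)N$. The energy is invariant under $\vr\to-\vr$, and we call a state symmetric if it is even.

The shape of the well and $\theta$ are kept fixed. Constants implied by $O(\cdot)$ and $\lesssim$ depend on nothing else, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Extended Bose-Hubbard model}

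Let $Y=e^{-\kappa r}/2\pi r$. The eigenvalue equation reads $\phi=Y*(|v|\phi)$. Since $\phi$ is bounded and positive and $v$ is Gaussian,
\begin{equation}\label{eq:decay}
e^{-\kappa r}/(1+r)\lesssim\phi(\vr)\lesssim e^{-\kappa r}.
\end{equation}
We define the lattice parameters by
\begin{equation}
J=\int|v_2|\phi_1\phi_2,\qquad U_0=\int\phi^2\Phi[\phi^2],\qquad U_k=\frac{3\add N(1-3\cos^2\theta)}{(kL)^3}
\end{equation}
for $k=1,2$. From \eref{eq:decay} we have $e^{-\kappa L}/L\lesssim J\lesssim e^{-\kappa L}$.

Let $n_j$ be the fraction of atoms in well $j$. The phases of~\cite{Lahaye2010} are the symmetric states with all wells occupied (\ph{A}), the split state with $n_1=n_3=1/2$ (\ph{B}), a single occupied well (\ph{C}), and the mirror pair with $n_2=1/2$ and one empty outer well (\ph{D}).

\subsection{Deformation of the on-site wave function}

The mean field of a cloud changes its own shape. To describe this we set
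\begin{equation}\label{eq:G}
\sigma=(\Phi[\phi^2]-U_0)\phi,\qquad \xi=(h-e_0)^{-1}\sigma,\qquad G=3\langle\sigma,\xi\rangle,
\end{equation}
with the inverse taken on the orthogonal complement of $\phi$.

The number $G$ is a non-negative quadratic form in $(aN,\add N)$. If it vanishes, the square-integrable function $\Phi[\phi^2]$ is constant and hence zero. The Fourier transform of $\phi^2$ is non-zero near the origin, so \eref{eq:symbol} then vanishes in all directions and $g=0$. It follows that
\begin{equation}
g^2\lesssim G\lesssim g^2 .
\end{equation}
In particular, the deformation remains when $U_0$ is tuned to zero.

We shall see that it adds $-\frac13G\sum n_j^3$ to the Bose-Hubbard energy. Write $n_j=c_j^2$ with $c$ on the real unit sphere. Let $\pi_2=n_1n_2+n_2n_3+n_1n_3$, so that $\sum n_j^2=1-2\pi_2$ and $\sum n_j^3=1-3\pi_2+3n_1n_2n_3$. Up to the constant $U_0/2-G/3$, the corrected energy is then
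\begin{equation}\label{eq:F}
F(c)=-2Jc_2(c_1+c_3)+Pn_2(n_1+n_3)+Qn_1n_3-Gn_1n_2n_3,
\end{equation}
\begin{equation}
P=U_1-U_0+G,\qquad Q=U_2-U_0+G .
\end{equation}
For $G=0$ this is the form used in~\cite{Lahaye2010}. The inter-site interaction is measured by $\Delta=P-Q=7U_1/8$.

The scale of $F$ is $S=J+|P|+|Q|+G$. We have $\add N\lesssim L^3|\Delta|$ and $|U_0|\lesssim S$, and also $|a|N\lesssim|U_0|+\add N$. Therefore
\begin{equation}\label{eq:S}
S\gtrsim J+g^2+gL^{-3},\qquad JG/S^2\lesssim L^6e^{-\kappa L}.
\end{equation}
The second bound shows that tunneling and deformation are never both important at large spacing.

\subsection{Stability}

For $a<\add$ the energy is not bounded from below~\cite{Bao2010}, and a condensate can only be a local minimum. Following the idea of~\cite{Bellazzini2016}, we call a \emph{ground state} any minimizer of $E$ on
\begin{equation}
\Omega=\{\Psi:\ \|\Psi\|=1,\ \|\nabla\Psi\|\le(16\pi g)^{-1}\}.
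\end{equation}
The Sobolev inequality gives $|I|\le4\pi g\int|\Psi|^4\le4\pi g\|\nabla\Psi\|^3$. Thus
\begin{equation}\label{eq:barrier}
E[\Psi]\ge\tfrac14\|\nabla\Psi\|^2-\max|V|\qquad\text{on }\Omega,
\end{equation}
and the boundary of $\Omega$ is a barrier of height at least of order $g^{-2}$.

If $gL$ is small, the restriction to $\Omega$ omits no local minimizer of $E$. To see this, dilate such a minimizer. The energy of $\tau^{3/2}\Psi(\tau\vr)$ is
\[
\tfrac12\tau^2\|\nabla\Psi\|^2+\tau^3I+\mathcal V(\tau),\qquad \mathcal V(\tau)=\int V(\vr/\tau)|\Psi|^2 .
\]
At $\tau=1$ its first derivative vanishes and its second is non-negative. Eliminating $I$ gives $\|\nabla\Psi\|^2\le\mathcal V''(1)-2\mathcal V'(1)\lesssim L^2$. Phases \ph{B} and \ph{D} will be found at $g\lesssim L^{-3}$, so they are the lowest of all local minima.

\subsection{Reduction to three sites}

\begin{theorem}\label{th:red}
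There are $g_0,L_0>0$ such that the following holds for all $g<g_0$ and $L>L_0$.

(a) Ground states exist, solve the stationary Gross-Pitaevskii equation and are positive up to a constant phase. A state that starts close to the set of ground states in $H^1$ stays close to it for all times.

(b) The real ground states correspond one-to-one to the minimizers of a smooth function $\cF(c)$ on the real unit sphere. This function is invariant under $c\to-c$ and $c_1\leftrightarrow c_3$, and
\begin{equation}\label{eq:error}
\|\cF-U_0/2+G/3-F\|_{C^2}\lesssim(g+L^{-2})\,S .
\end{equation}
The fraction of atoms nearest to well $j$ is $c_j^2+O(g+L^{-2})$.
\end{theorem}

The error is small relative to $S$, however closely the contact and dipolar terms cancel. The proof is a Lyapunov-Schmidt reduction, as in~\cite{Kapitula2006,Kirr2008}, carried to second order. It has three steps.

\paragraph{The linear problem.}
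Equation \eref{eq:decay} gives
\[
\|v_m\phi_k\|\lesssim e^{-\kappa L|k-m|},\qquad \langle\phi_j,|v_m|\phi_k\rangle\lesssim e^{-\kappa L(|j-m|+|k-m|)},
\]
and $\langle\phi_j,\phi_k\rangle\lesssim e^{-\kappa L/2}$ for $j\ne k$. Symmetric orthonormalization of the $\phi_j$ yields functions $\chi_j=\phi_j+\sum_kO(e^{-\kappa L/2})\phi_k$. Put $\chi_c=\sum c_j\chi_j$. Since $(H-e_0)\phi_k=\sum_{m\ne k}v_m\phi_k$, we obtain
\begin{equation}\label{eq:lin}
\|(H-e_0)\chi_j\|\lesssim e^{-\kappa L},\qquad
\langle\chi_c,(H-e_0)\chi_c\rangle=-2Jc_2(c_1+c_3)+O(JL^{-2})
\end{equation}
for real $c$.

Let $\Pi$ project onto the orthogonal complement of the $\phi_j$, and let $K=\Pi(H-e_0)\Pi$. Let $\gamma\le|e_0|$ be the gap of $h$ above $e_0$. Choose a smooth partition $\sum_{j=0}^3\zeta_j^2=1$ with $|\nabla\zeta_j|\lesssim1/L$. For $j\ge1$, let $\zeta_j$ equal one within $L/4$ of $\vr_j$ and vanish beyond $L/2$. The localization formula~\cite{Cycon1987} reads
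\[
\langle\eta,(H-e_0)\eta\rangle=\sum_j\langle\zeta_j\eta,(H-e_0)\zeta_j\eta\rangle-\tfrac12\sum_j\|\eta\nabla\zeta_j\|^2 .
\]
As $L\to\infty$, we have $V=o(1)$ on the support of $\zeta_0$ and $V-v_j=o(1)$ on that of $\zeta_j$. For $\eta=\Pi\eta$ we also have $\langle\phi_j,\zeta_j\eta\rangle=o(\|\eta\|)$. Hence $K\ge\gamma/2$ for large $L$. Since $V$ is bounded,
\begin{equation}\label{eq:gap}
\langle\eta,K\eta\rangle\gtrsim\|\eta\|_{H^1}^2\qquad(\eta=\Pi\eta).
\end{equation}

\paragraph{Elimination of the excited modes.}
Put $\lambda=g+e^{-\kappa L}$. For a complex unit vector $c$ and for $\eta=\Pi\eta$ with $\|\eta\|_{H^1}\le1/2$, write
\begin{equation}\label{eq:chart}
\Psi=\sqrt{1-\|\eta\|^2}\,\chi_c+\eta,\qquad E[\Psi]-e_0=\langle\eta,K\eta\rangle+\cN(c,\eta).
\end{equation}
The quartic form $I$ has norm $O(g)$ on $H^1$. Together with \eref{eq:lin}, this shows that $\cN$ and its derivatives up to any fixed order are $O(\lambda)$.

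For small $\lambda$ the energy is therefore uniformly convex in $\eta$. It has a unique minimizer $\eta(c)=O(\lambda)$, which is smooth in $c$ and real for real $c$. Let $e_0+\cF(c)$ be the minimal value. Then $\cF=O(\lambda)$, it has the stated symmetries, and
\begin{equation}\label{eq:convex}
E[\Psi]-e_0-\cF(c)\gtrsim\|\eta-\eta(c)\|_{H^1}^2 .
\end{equation}

Now take any $\Psi\in\Omega$ with $E[\Psi]\le e_0+O(\lambda)$. By \eref{eq:barrier} its gradient is bounded, so $I=O(g)$. Equations \eref{eq:lin} and \eref{eq:gap} then give $\|\Pi\Psi\|_{H^1}^2=O(\lambda)$, so $\Psi$ has the form \eref{eq:chart}. Conversely, all states \eref{eq:chart} lie in the interior of $\Omega$. The ground states thus correspond exactly to the minimizers of $\cF$, and they solve the stationary equation. By \eref{eq:convex}, every minimizing sequence in $\Omega$ has a subsequence that converges in $H^1$. The estimate of the populations follows from $\eta(c)=O(\lambda)$.

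If $\Psi$ is a ground state, so is $|\Psi|$. The latter solves a Schr\"odinger equation with a potential in $L^2+L^\infty$ and is strictly positive by Harnack's inequality~\cite{Aizenman1982}. The equality $\|\nabla|\Psi|\|=\|\nabla\Psi\|$ then forces a constant phase.

Solutions of the time-dependent equation in $H^1$ conserve norm and energy, and they exist as long as their gradient stays bounded~\cite{Carles2008,Cazenave2003}. A solution that starts near a ground state cannot cross the barrier \eref{eq:barrier}, so it exists for all times. Suppose that initial data approach the set of ground states, while the solutions at some later times stay at a fixed distance from it. These later states form a minimizing sequence without a convergent subsequence, a contradiction. This is the argument of~\cite{Cazenave1982}, and it proves (a).

\paragraph{Expansion of the energy.}
From now on $c$ is real. Replace $\cN$ in \eref{eq:chart} by $\tau\cN/\lambda$. By the implicit function theorem, the minimum over $\eta$ is smooth in $(c,\tau)$ for small $\tau$, with uniform bounds. Taylor's formula in $\tau$, evaluated at $\tau=\lambda$, gives
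\begin{equation}\label{eq:taylor}
\cF(c)=\cN(c,0)-\langle b_c,K^{-1}b_c\rangle+O(\lambda^3)
\end{equation}
in $C^2$, where $b_c=\Pi\left[(H-e_0)\chi_c+\chi_c\Phi[\chi_c^2]\right]$. The first two terms are polynomials in $c$, so it suffices to estimate their coefficients.

The products $\phi_j\phi_k$ with $j\ne k$ are exponentially small in $L$. So is the part of $\phi_j$ farther than $L/4$ from $\vr_j$. Between the balls of radius $L/4$ around different wells, the dipolar kernel is smooth and of size $O(gL^{-3})$. We expand it about $\vr_j-\vr_k$. The linear term drops out because $\phi$ is even, and for $j\neq k$ we get
\begin{equation}
\int\phi_j^2\Phi[\phi_k^2]=U_{|j-k|}+O(gL^{-5}),\qquad\|\phi_j\Phi[\phi_k^2]\|=O(gL^{-3}).
\end{equation}
Together with \eref{eq:lin} and $\Pi\phi_j=0$, this yields
\begin{align}
\cN(c,0)&=-2Jc_2(c_1+c_3)+\tfrac12\sum_{j,k}U_{|j-k|}n_jn_k+O(JL^{-2}+gL^{-5}),\\
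b_c&=\sum_jc_j^3\,\Pi\sigma_j+O(e^{-\kappa L}+gL^{-3})\qquad\text{in }L^2 .
\end{align}

We have $\|e^{\kappa r/2}\sigma\|\lesssim g$. The identity $\xi=Y*(\sigma-v\xi)$ and Young's inequality give the same bound for $\xi$. Overlaps of $\sigma_j$ and $\xi_j$ with functions of other wells are thus exponentially small, and both are orthogonal to $\phi_j$. Using $(H-e_0)\xi_j=\sigma_j+(V-v_j)\xi_j$, we find
\[
K\Pi\xi_j=\Pi\sigma_j+O(gL^{-3}),\qquad\langle\Pi\sigma_k,\Pi\xi_j\rangle=\tfrac13G\delta_{jk}+O(g^2L^{-3}).
\]
Consequently
\begin{equation}
\langle b_c,K^{-1}b_c\rangle=\tfrac13G\sum_jn_j^3+O\left(\lambda e^{-\kappa L}+\lambda gL^{-3}\right).
\end{equation}
Every error term above is $O\left((g+L^{-2})(J+g^2+gL^{-3})\right)$. With \eref{eq:S} this gives \eref{eq:error} and completes the proof. \hfill$\square$

\section{Results\label{sec:results}}

As in~\cite{Peter2012}, we describe a state by $n=n_1+n_3$. It equals $1/2$ without interactions and $2/3$ for equal filling.

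Consider any sequence of parameters with $L\to\infty$ and $g\to0$, at arbitrary relative rates. Along a subsequence, $(J,P,Q,G)/S$ converges. The conditions below are homogeneous in these four numbers and refer to their limit. By \eref{eq:S} the limit has $JG=0$, so the two cases of the next theorem cover all possibilities. We need the functions
\begin{equation}
p(t)=\frac1t-\frac{t^3}{2-t^2},\qquad q(t)=\frac2t+\frac4{t^3},\qquad0<t<\sqrt2 .
\end{equation}
Both are strictly decreasing, and $p$ takes every real value.

\begin{theorem}\label{th:phases}
The populations of the ground states accumulate only at minimizers of the limiting function $F$. Far enough along the sequence, and counting states up to a phase, the following holds.

(i) Let $J>0$ and $G=0$. Define $Q_c(P)$ by $P=Jp(t)$, $Q_c=Jq(t)$. For $Q>Q_c$ there are exactly two ground states. They are mirror images, and $|n_1-n_3|$ has a positive limit. For $Q<Q_c$ the ground state is unique and symmetric, except possibly on the half-line $Q=0$, $P\ge2\sqrt2J$.

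(ii) Let $J=0$. Define
\begin{equation}\label{eq:Qstar}
Q_*=\begin{cases}\left[\max(\sqrt G-2\sqrt P,0)\right]^2,&P\ge0,\\ G\,(1-\tfrac32\nu+\nu^2),&P<0,\end{cases}
\end{equation}
where $\nu\in(0,\frac12]$ solves $G\nu^3=2|P|(1-2\nu)$. The limiting populations are
\begin{center}
\begin{tabular}{lll}
\br
phase & region & $(n_1,n_2,n_3)$\\
\mr
\ph{A} & $Q<Q_*$, outside the closure of \ph{B} & $(n/2,1-n,n/2)$\\
\ph{B} & $Q<0$, $4P>G+2Q$ & $(1/2,0,1/2)$\\
\ph{C} & $Q>Q_*$, $P>0$ & $(0,1,0)$\\
\ph{D} & $Q>Q_*$, $P<0$ & $(1/2,1/2,0)$ and $(0,1/2,1/2)$\\
\br
\end{tabular}
\end{center}
In \ph{A}, $n\in(0,1)$ is the larger root of $3Gn^2-2(G+4P-Q)n+4P=0$, or the only root if $G=0$. The ground state is unique and symmetric in \ph{A}, \ph{B} and \ph{C}. In \ph{D} there are exactly two.
\end{theorem}

By \eref{eq:error}, $\cF/S$ converges in $C^2$ to the limiting $F$ once the constant is subtracted. A positive ground state has $c_j\ge-o(1)$, so its amplitudes accumulate at minimizers of $F$ with $c_j\ge0$. Near a minimizer of $F$ with positive definite Hessian, $\cF$ has exactly one critical point. One such minimizer therefore gives a unique ground state, which must be symmetric. A mirror pair gives exactly two. It remains to find the minimizers of $F$, to check their Hessians, and to decide which well is occupied in \ph{C}.

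\subsection{Tunneling regime}

We prove (i) and set $J=1$. If an amplitude vanished at a minimizer, the Lagrange equations would make its neighbours vanish too. Hence all $c_j>0$. With $s=2c_1c_3=n-(c_1-c_3)^2$,
\begin{equation}
F=-2\sqrt{(1-n)(n+s)}+Pn(1-n)+\tfrac14Qs^2,\qquad0<s\le n<1 .
\end{equation}
In terms of $t=(c_1+c_3)/c_2=\sqrt{(n+s)/(1-n)}$, the derivatives are
\begin{gather}
\partial_nF=t-1/t+P(1-2n),\qquad\partial_sF=-1/t+Qs/2,\label{eq:grad}\\
\mathrm d^2F=\frac{[(1+t^2)\,\mathrm dn+\mathrm ds]^2}{2(1-n)t^3}-2P\,\mathrm dn^2+\frac Q2\,\mathrm ds^2 .\label{eq:hess}
\end{gather}
At fixed $s/n$, only the last term of $F$ changes under $n\to1-n$. A minimizer therefore has $n\le1/2$ if $Q>0$, and $n\ge1/2$ if $Q<0$.

\paragraph{Symmetric states.}
On the line $s=n$ the energy $f(n)$ satisfies
\begin{equation}\label{eq:beta}
f'(n)=(1-2n)\beta(n),\qquad\beta=P-\sqrt{\frac2{n(1-n)}}+\frac{Qn}{2(1-2n)} .
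\end{equation}
Let $Q\ne0$. Then $f'(1/2)\neq0$. On the relevant half of the interval, $(1-2n)\beta'>0$ and $\beta$ takes all real values. So $f$ has exactly one critical point there, and $f''>0$ at it. For $Q=0$ the minimum is at $n=1/2$, with $f''>0$, if $P<2\sqrt2$. For $P>2\sqrt2$ there are two minima,
\begin{equation}\label{eq:jump}
n_\pm=\tfrac12\left(1\pm\sqrt{1-8/P^2}\right).
\end{equation}

Near a symmetric point, $F=f(n)-\partial_sF\,(c_1-c_3)^2+\dots$. For $Q\le0$ we have $\partial_sF<0$ everywhere. The minimizers are then symmetric, and they are non-degenerate unless $Q=0$ and $P=2\sqrt2$. This settles $Q\le0$.

Let $Q>0$. On $s=n$ we have $n=t^2/(2+t^2)$, and \eref{eq:grad} becomes
\begin{equation}
\partial_nF=(1-2n)[P-p(t)],\qquad\partial_sF=\tfrac12n\,[Q-q(t)].
\end{equation}
At the critical point of $f$ these two add up to zero, so the brackets have opposite signs or both vanish. Since $p$ and $q$ decrease, $\partial_sF$ has the sign of $Q-Q_c(P)$. The symmetric state is thus a non-degenerate local minimum for $Q<Q_c$, and it is not a minimum for $Q>Q_c$.

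\paragraph{Asymmetric states.}
For $Q>0\ge P$, the form \eref{eq:hess} is positive definite. Then $F$ is strictly convex in $(n,s)$ and has a single minimizer, which proves the claim.

For $P,Q>0$, consider a critical point with $0<s<n\le1/2$. By \eref{eq:grad}, $n=1/2$ would give $t=1$ and $s=0$, so $n<1/2$ and $t<1$. The same equations give
\begin{equation}
n=\frac12-\frac{1-t^2}{2Pt},\qquad s=\frac{R(t)}{2Pt},\qquad R(t)=\frac{4P}Q,
\end{equation}
where $R(t)=(1-t^2)(1+t^2-Pt)$. The condition $s>0$ means $P<t+1/t$, which defines an interval with left end $t=0$. On this interval
\[
R'(t)=-4t^3+P(3t^2-1)<0 .
\]
This is clear for $3t^2\le1$. Otherwise the bound on $P$ gives $R'<-(1-t^2)^2/t$. There is therefore at most one solution $t$.

The condition $s<n$ means $p(t)<P$, that is $t>t_P$, where $p(t_P)=P$. Since $R(t_P)=4P/q(t_P)$, a solution requires $Q>Q_c$. For $Q<Q_c$ the minimizer is thus symmetric, and for $Q>Q_c$ it is this unique asymmetric point in $(n,s)$. There the determinant of \eref{eq:hess} equals $-QR'(t)/[4(1-n)t^2]>0$, and $\partial_s^2F>0$, so the minimum is non-degenerate. This proves (i). Because the minimizing $(n,s)$ is unique for all $Q>0$, the symmetry breaks continuously.

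\subsection{Deformation regime}

We turn to (ii). At $J=0$,
\begin{equation}
F=Pn(1-n)+[Q-G(1-n)]\,n_1n_3 .
\end{equation}
For fixed $n$ this is affine in $n_1n_3\in[0,n^2/4]$, so we compare the two ends. States with an empty outer well have lowest energy $F_0=\min(P,0)/4$. Symmetric states have energy
\begin{equation}
f(n)=Pn(1-n)+\tfrac14n^2[Q-G(1-n)]=F_0+\tfrac14n^2[Q-Z(n)],
\end{equation}
where
\begin{equation}
Z(n)=G(1-n)+\begin{cases}-4P(1-n)/n,&P\ge0,\\ P(2-1/n)^2,&P<0.\end{cases}
\end{equation}
For $P>0$ the maximum of $Z$ on $(0,1]$ lies at $n=\min(1,2\sqrt{P/G})$. For $P<0$ it lies at $n=\nu$. In all cases $\sup Z=Q_*\ge0$.

Let $Q<Q_*$. Then the minimizers are symmetric, with $n>0$ and $f(n)<F_0\le0$. We have $f(1)=Q/4$ and $f'(1)=(G+2Q-4P)/4$, and $f'$ is convex. In region \ph{B} we have $f'(1)<0$, so convexity excludes an interior minimum and $n=1$. The energy near this point is
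\[
F=Q/4+|f'(1)|\,c_2^2+\tfrac14|Q|(n_1-n_3)^2+\dots,
\]
which is non-degenerate.

Outside the closure of \ph{B}, $n=1$ cannot be the minimizer, because that would need $f(1)<0$ and $f'(1)\le0$. The minimizer is then the only local minimum of the polynomial $f$, which is the stated root. It has $f''>0$, since $f$ is non-constant and at most cubic. The coefficient $Q-G(1-n)$ is negative there, because $f(n)<F_0\le Pn(1-n)$. This minimum is therefore non-degenerate as well.

Let $Q>Q_*$. Then $n_1n_3=0$, and the minimizers are those of $Pn(1-n)$. For $P<0$ we obtain \ph{D}. Near the state with $n_3=0$,
\[
F=P/4+|P|(n-1/2)^2+\tfrac12(Q-G/2)\,c_3^2+\dots,
\]
and $Q>Z(1/2)=G/2$ makes this non-degenerate. For $P>0$ there are three minimizers, each with a single occupied well. To second order, $F=P(c_1^2+c_3^2)$ at the central one and $F=Pc_2^2+Qc_3^2$ at the left one. Both forms are positive definite.

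\paragraph{Choice of the well in phase C.}
The energies of these three states differ by less than the error in \eref{eq:error}, so we compare them directly. In this paragraph $P$ and $Q$ have their actual values, which are of order $S$ and tend to zero.

The first two steps in the proof of theorem~\ref{th:red} also apply to a single well. They give a unique positive ground state $u=\phi+O(g)$, which is even. Let $E_u$ be its energy. Its chemical potential is $e_0+O(g)$. The singular integral $\Phi$ has norm $O(g)$ on $L^3$, so the stationary equation bounds $u$ in $H^2$. This space is an algebra contained in $L^\infty$, hence $\Phi[u^2]=O(g)$ uniformly in space.

Harnack's inequality now gives $u(\vr)\lesssim e^{M|\vr-\vr'|}u(\vr')$ with a fixed $M$. Outside a fixed ball, comparison with Yukawa functions gives $e^{-1.1\kappa r}/r\lesssim u\lesssim e^{-0.9\kappa r}$. Define
\[
\tilde J=\int|v_2|\,\phi_2u_1 ,
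\]
which is comparable to $u(0,0,L)$. Then $\||v_k|^{1/2}u_j\|$ is $O(\tilde J)$ for $|j-k|=1$ and $o(\tilde J)$ for $|j-k|=2$.

In the triple well, $E[u_j]=E_u+O(\tilde J^2)$. The derivative of $E$ at $u_j$ along a direction $\delta\Psi$ tangent to the unit sphere is $2\langle(V-v_j)u_j,\delta\Psi\rangle$. Let $(c^j,\eta^j)$ be the coordinates \eref{eq:chart} of $u_j$. The derivative with respect to $\eta$ is $O(\tilde J)$ there. By uniform convexity,
\[
\eta^j-\eta(c^j)=O(\tilde J),\qquad\cF(c^j)=E_u-e_0+O(\tilde J^2).
\]
Use the amplitudes $c_k$ with $k\neq j$ as local coordinates. Mixed derivatives in $c$ and $\eta$ are $O(\lambda)$, so
\[
\partial_{c_k}\cF(c^j)=2\langle(V-v_j)u_j,\chi_k\rangle+o(\tilde J)=-2\tilde J\,\delta_{|j-k|,1}+o(\tilde J).
\]

Both $c^j$ and the nearby local minimizer of $\cF$ tend to the point $c_j=1$. On the segment between them the Hessian of $\cF$ is diagonal up to $o(S)$. Its entry is $2P$ for each neighbouring well and $2Q$ for a distant one. The local minimum therefore has energy
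\begin{equation}
E_u-[z_j+o(1)]\,\tilde J^2/P ,
\end{equation}
where $z_j$ is the number of neighbours of well $j$. The term $O(\tilde J^2)$ is absorbed because $P\to0$. The central well has $z_2=2$ and is lowest. This completes the proof of theorem~\ref{th:phases}. \hfill$\square$

\subsection{Repulsive inter-site interactions}

For $\theta=\pi/2$ we have $\Delta=21\add N/(8L^3)$. We follow the ground state as $a$ is lowered at fixed $\add$. Then $P$ and $Q=P-\Delta$ increase together. All formulas in this and the following subsections hold in the limit of theorem~\ref{th:phases}.

In the tunneling regime, \eref{eq:beta} gives $f'(2/3)=J-\Delta/3$, independently of $a$. Hence
\begin{equation}\label{eq:threshold}
n>2/3\quad\Longleftrightarrow\quad\Delta>3J\ \text{ and }\ Q<0
\end{equation}
away from the line $Q=0$. Differentiating $f'(n)=0$ at fixed $\Delta$ gives $\mathrm dn/\mathrm dP=(3n-2)/(2f'')$. Lowering $a$ thus drives $n$ away from $2/3$: downwards if $\add N<8JL^3/7$, and upwards above this value. This is the change of behaviour that was observed numerically in~\cite{Peter2012}. For $\Delta>2\sqrt2J$, the ratio $n$ jumps from $n_+$ to $n_-$ at $Q=0$, with $P=\Delta/J$ in \eref{eq:jump}. The line $Q=0$ is the integrable case studied in~\cite{Wilsmann2018,Castro2021}.

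In the deformation regime all transitions lie at $|U_0|\lesssim|\Delta|+G=o(g)$. There $G$ can be replaced by its value on the line $U_0=0$,
\begin{equation}
G=\Gamma\,(\add N)^2,
\end{equation}
where $\Gamma>0$ is a single-well constant given by \eref{eq:G}. Phase \ph{B} is the interval
\begin{equation}
G+U_2<U_0<G/2+2U_1-U_2 .
\end{equation}
For $G=0$ this reduces to the range $8/15<U_1/U_0<8$ of~\cite{Lahaye2010}. But $G$ is quadratic in $\add$ and $\Delta$ is linear, so the interval closes at a triple point:
\begin{equation}
\ph{B}\text{ exists}\quad\Longleftrightarrow\quad G<4\Delta .
\end{equation}
For $G<4\Delta$ the sequence of phases is \ph{A}, \ph{B}, \ph{C}. For $G>4\Delta$ the split state is not even a local minimum of $F$. The condensate then passes directly from \ph{A} to \ph{C} at
\begin{equation}\label{eq:AC}
\sqrt{P-\Delta}+2\sqrt P=\sqrt G ,
\end{equation}
where $n$ jumps from $2\sqrt{P/G}$ to zero.

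\subsection{Attractive inter-site interactions}

For $\theta=0$ we have $\Delta=-21\add N/(4L^3)$. In the tunneling regime the symmetry is broken when
\begin{equation}
-\frac\Delta J>q(t)-p(t)=\frac4{t^3}+\frac1t+\frac{t^3}{2-t^2},\qquad P=Jp(t).
\end{equation}
The right-hand side is strictly convex and diverges at both ends of $(0,\sqrt2)$. Its minimum is $d_0\approx5.60$, at $t\approx1.10$. The symmetry-broken phase is therefore a single interval of scattering lengths, present exactly when $-\Delta>d_0J$.

In particular, the mean-field ground state can be asymmetric at non-zero tunneling. The argument for symmetry in~\cite{Peter2012} superposes the two mirror states, which is not possible in a nonlinear equation.

In the deformation regime, put $P=-X<0$. Phase \ph{D} occurs when $|\Delta|>\delta(X)$, where
\begin{equation}
\delta(X)=X+Q_*=\sup_{0<n\le1}\left[G(1-n)+X-X(2-1/n)^2\right].
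\end{equation}
As a supremum of affine functions, $\delta$ is convex. It starts at $\delta(0)=G$ and is at least $X+G/2$. The choice $n=1/3$ shows that $\delta\ge2G/3$, with equality at $X=G/18$, where $\nu=1/3$. For $P>0$ the difference $Q-Q_*$ increases with $P$. Lowering $a$ therefore gives the sequences
\begin{center}
\begin{tabular}{ll}
\ph{A}, \ph{D}, \ph{C} & for $G<|\Delta|$,\\
\ph{A}, \ph{D}, \ph{A}, \ph{C} & for $|\Delta|<G<3|\Delta|/2$,\\
\ph{A}, \ph{C} & for $G>3|\Delta|/2$.
\end{tabular}
\end{center}
In the middle range the symmetry is broken and then restored while the outer wells are still populated. This re-entrant phase does not exist in the Bose-Hubbard model at $J=0$.

None of the open regions with broken symmetry occurs for $\Delta\ge0$. Such a phase is thus a signature of inter-site attraction, although $n$ alone does not reveal it~\cite{Peter2012}.

\subsection{Combined picture}

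The non-local effects occupy the following windows of dipolar strength:
\begin{center}
\begin{tabular}{lll}
\br
geometry & onset, $\add N=$ & end of the phase, $\add N=$\\
\mr
repulsive & $\frac87JL^3$ \ ($n>2/3$) & $21/(2\Gamma L^3)$ \ (\ph{B})\\
attractive & $\frac4{21}d_0JL^3$ \ (asymmetry) & $63/(8\Gamma L^3)$ \ (\ph{D})\\
\br
\end{tabular}
\end{center}
If $w_x=w_z$ and the dipoles point along $x$ in the repulsive case, $\Gamma$ is the same in both rows. Phase \ph{D} then ends at exactly three quarters of the dipolar strength at which \ph{B} ends, for any depth and elongation of the wells. Far above the windows, \eref{eq:AC} leaves a single jump from equal filling to the central well, at $U_0=8G/9$.

The ratio of the upper to the lower end of each window is of order $1/(\Gamma JL^6)$, which grows exponentially with $L$. Both windows lie at $g\lesssim L^{-3}$, whereas theorem~\ref{th:red} guarantees a stable ground state for all $g<g_0$. Phases \ph{B} and \ph{D} are therefore well separated from collapse.

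These results have limits. We have not computed $g_0$ and $L_0$, and we do not locate the collapse border beyond $g_0$. The trap of~\cite{Peter2012} has $V_0=20$, $w_x=1$, $w_y=8$ and $L=2$, and we do not claim that the theorems apply to it.

A rough estimate, which is not part of the proofs, suggests why no extended phase \ph{B} was seen there. Treat the wells as harmonic and very elongated, with frequencies $\omega_\perp=2\sqrt{V_0}$ and $\omega_y=\omega_\perp/8$ and line density $\varrho(y)$. At $U_0=0$ only the quadrupolar part of \eref{eq:symbol} remains. It couples $\phi$ to the transverse quadrupole mode of energy $2\omega_\perp$, with matrix element $\frac34\add N\omega_\perp\varrho$. This gives $\Gamma\approx\frac{27}{32}\omega_\perp\int\varrho^3\,\mathrm dy\approx1.6$. The end of \ph{B} then lies at $\add N\approx0.4$ in units of the spacing, barely above the observed threshold of $0.3$.

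\section{Conclusions}

We have derived the weak-coupling phase diagram of a dipolar condensate in widely spaced triple wells from the three-dimensional Gross-Pitaevskii equation, with the number, symmetry and stability of the ground states in each phase. All four Bose-Hubbard phases are realized. Tunneling sets the thresholds $\Delta=3J$ for an excess in the outer wells and $\Delta\approx-5.60J$ for symmetry breaking. The deformation of the clouds ends the split phase at $G=4\Delta$ and the symmetry-broken phase at $G=3|\Delta|/2$. Widening these windows calls for a larger spacing, not for a stronger dipolar interaction.

\end{document}
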